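\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathfrak B}
\newcommand{\Sg}{\mathfrak P}
\newcommand{\PN}{\mathsf P_N}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\kp}{\varkappa}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of exponential mixing for the white-forced damped nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martirosyan proved that the equation
$$
\p_t^2u+\gamma\p_tu-\Delta u+f(u)=h(x)+\eta(t,x)
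$$
in a bounded three-dimensional domain, with a subcubic nonlinearity $f$ and a non-degenerate white noise $\eta$, is exponentially mixing. We give a short self-contained proof. Two copies of the equation are driven by the same noise and joined by a spring acting on finitely many Fourier modes. The spring force derives from a potential, so the pair obeys the same energy inequality as a single solution. The smaller of the two Girsanov densities then turns the pair into a coupling. The proof needs less regularity of $f$, $h$ and $\eta$ than the original one, and the resulting bound is quadratic in the initial point.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stochastic nonlinear wave (NLW) equation
\begin{equation}\label{nlw}
\p_t^2u+\gamma\p_tu-\Delta u+f(u)=h(x)+\eta(t,x),\qquad u|_{\p D}=0,
\end{equation}
where $D\subset\R^3$ is a smooth bounded domain, $\gamma>0$ and $h\in L^2(D)$. The function $f$ is dissipative and subcubic in the sense of \eqref{growth}--\eqref{diss} below. Typical examples are $\sin u$ and $|u|^\rho u-\lambda u$ with $0<\rho<2$. The random force is
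\begin{equation}\label{noise}
\eta=\p_t\zeta,\qquad \zeta(t,x)=\sum_{j\ge1}b_j\beta_j(t)e_j(x),\qquad \BB:=\sum_{j\ge1}b_j^2<\infty .
\end{equation}
The $\beta_j$ are independent standard Brownian motions, and the $e_j$ are the $L^2$-orthonormal Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. We view $\xi_u=[u,\dot u]$ as a Markov process in $\HH=H^1_0(D)\times L^2(D)$. Our aim is a simple proof of the following form of Martirosyan's theorem \cite{Mar}.

\begin{mt}
Suppose that $b_j\neq0$ for all $j$. Then \eqref{nlw} has exactly one stationary probability measure $\mu$ on $\HH$. There are $C,\kp>0$ such that, for every $y\in\HH$ and every $1$-Lipschitz function $\psi:\HH\to\R$, the solution with $\xi_u(0)=y$ satisfies
\begin{equation}\label{main}
\Big|\E\psi(\xi_u(t))-\int_\HH\psi\,d\mu\Big|\le Ce^{-\kp t}\big(1+|y|_\HH^2\big),\qquad t\ge0 .
\end{equation}
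\end{mt}

The bound in \cite{Mar} has $\exp(\kp|y|_\HH^4)$ in place of $1+|y|^2_\HH$, so it follows from \eqref{main} on enlarging $C$. As in that paper, it is enough that the first $N$ coefficients $b_j$ be non-zero for a suitable $N$ (Theorem \ref{thm:mixing}).

Let us recall how such results have been obtained. Mixing for white-forced PDEs was first understood for parabolic equations, notably the 2D Navier--Stokes system; see the book \cite{KS}. A basic device is to steer one solution towards another by a finite-dimensional control, and to pay for the control with the Girsanov theorem \cite{Hai,Mat}. The weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{HMS} converts estimates of this kind into an exponential rate. The method was streamlined by Glatt-Holtz, Mattingly and Richards \cite{GMR}, Kulik and Scheutzow \cite{KuS}, and Butkovsky, Kulik and Scheutzow \cite{BKS}. The wave equation treated in these three papers is the sine-Gordon equation, whose nonlinearity is globally Lipschitz.

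For NLW equations with polynomial nonlinearities, Barbu and Da Prato \cite{BD} proved uniqueness of the stationary measure under monotonicity and smallness assumptions. Martirosyan \cite{Mar} removed these assumptions and obtained the exponential rate. His proof combines a bound in a higher Sobolev space, a Foia\c s--Prodi estimate, a growth estimate for an intermediate process, irreducibility, a maximal coupling of path laws, and a mixing criterion from \cite{KS}. Nguyen \cite{Ngu} used an asymptotic strong Feller estimate, irreducibility and the weak Harris approach to get a rate that is uniform in the small mass limit, for subquadratic $f$ and smoother noise. Recently Liu and Lu \cite{LL} treated the cubic equation on $\mathbb T^3$ with a saturating noise of finite rank, using Malliavin calculus and controllability. That critical case is not covered here.

The main difficulty for \eqref{nlw} is that the estimate of $f(u)-f(v)$ involves the energies of both $u$ and $v$. In the usual construction $u$ is a true solution and $v$ is steered towards it. The control may feed energy into $v$, and in \cite{Mar} a separate argument with stopping times and a change of measure is needed to bound this energy.

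We steer both solutions, by the opposite forces $\mp\lambda_N\PN(u-v)$, where $\PN$ is the projection onto the first $N$ modes. This is a spring joining $u$ to $v$. Once its potential energy is included, the pair satisfies the same energy inequality as one solution, \emph{with constants independent of $N$}. A stiff spring then makes $u-v$ decay exponentially in the mean, by one application of the It\^o formula. The price is that neither $u$ nor $v$ has the right law. However, their Girsanov densities have the form $\exp(\pm I-\frac12\langle I\rangle)$ with the same martingale $I$, so the smaller one is $\exp(-|I|-\frac12\langle I\rangle)\le1$. Weighting the pair by it gives a piece of a true coupling, and Jensen's inequality bounds the mass of this piece from below. The resulting estimate serves for close and for distant initial points alike. No irreducibility or compactness argument is needed, and the stationary measure appears as the limit of a Cauchy family.

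Several ingredients are borrowed. Fang and Giles \cite{FG} joined two copies of a finite-dimensional SDE by a spring, with a Girsanov density for each copy, to reduce the variance of multilevel Monte Carlo estimators. A deterministic analogue is the mutual nudging of \cite{CFMV}. Linear feedback on the low modes is used in \cite{GMR}. Distances weighted by the exponential of the energy appear in \cite{HM,BKS}, and \cite{BKS} also shows that a Girsanov bound can replace irreducibility. The argument of Subsection \ref{s:contraction} is that of \cite[Theorem 4.8]{HMS}, written out in the short form that suffices here. Our contribution is the use of the energy balance of the spring together with the minimum of the two densities.

The outside results that we use are the local theory of semilinear equations, the It\^o formula, the Girsanov theorem and the completeness of the Kantorovich metric. Section \ref{s:mixing} contains the hypotheses, the precise statement and the plan of the proof. Energy estimates are derived in Section \ref{s:energy} and the decay of $u-v$ in Section \ref{s:stability}. Section \ref{s:proof} builds the coupling and concludes.

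\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(D)$, and $\PN$ for the orthogonal projection onto the span of $e_1,\dots,e_N$. We fix $\alpha=\min\{\gamma/3,\lambda_1/(2\gamma)\}$ and set
$$
|y|_\HH^2=\|\nabla y_1\|^2+\|y_2+\alpha y_1\|^2\quad\text{for }y=[y_1,y_2]\in\HH .
$$
Other values of $\alpha$ give equivalent norms, so this choice does not affect the Main Theorem. For a function $z(t)$ we put $\xi_z=[z,\dot z]$ and $q_z=\dot z+\alpha z$. The inequality $dX\le A\,dt+dM$ means that $X$ is an It\^o process with local martingale part $M$ and with drift at most $A$. The integral of $\psi$ against a measure $\mu$ is denoted by $(\psi,\mu)$. The letter $C$ stands for constants that may change from line to line.

\section{Exponential mixing}\label{s:mixing}

\subsection{Hypotheses and existence of solutions}
Let $f\in C^1(\R)$ and let $F$ be a primitive of $f$. We assume that, for some $\rho\in(0,2)$, $\nu\in[0,\lambda_1/8]$, $C_f>0$ and all $u\in\R$,
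\begin{gather}
|f'(u)|\le C_f(1+|u|^\rho),\label{growth}\\
F(u)\ge-\nu u^2-C_f,\qquad f(u)u-F(u)\ge-\nu u^2-C_f.\label{diss}
\end{gather}
These conditions follow from those of \cite{Mar}. Indeed, \eqref{diss} is assumed there, and the assumption $|f''(u)|\le C(|u|^{\rho-1}+1)$ integrates to \eqref{growth} with exponent $\max\{\rho,1\}$. The further hypotheses $h\in H^1_0$ and $\sum\lambda_jb_j^2<\infty$ of that paper will not be used.

Let $u,v\in H^1_0$ and $w=u-v$. By \eqref{growth}, the H\"older inequality and the embedding $H_0^1\subset L^6$,
\begin{align}
\|f(u)-f(v)\|&\le C\big(1+\|u\|_{L^6}^\rho+\|v\|_{L^6}^\rho\big)\|w\|_{L^{6/(3-\rho)}}\notag\\
&\le C\big(1+\|\nabla u\|^2+\|\nabla v\|^2\big)\|w\|^{1-\rho/2}\|\nabla w\|^{\rho/2}.\label{nonlin}
\end{align}
In particular, $f:H^1_0\to L^2$ is Lipschitz on bounded sets. Define the energy
$$
\EE(y)=|y|_\HH^2+2\int_DF(y_1)\,dx+C_0,\qquad C_0=1+2C_f\operatorname{Vol}(D).
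$$
Conditions \eqref{growth}--\eqref{diss} and the Poincar\'e inequality give
\begin{equation}\label{coercive}
1+\tfrac12|y|_\HH^2\le\EE(y)\le C(1+|y|_\HH^4).
\end{equation}

By a \emph{solution} we mean an adapted process $\xi_u$ with continuous paths in $\HH$ that satisfies the time-integrated equation in $L^2\times H^{-1}$.

\begin{theorem}\label{thm:cauchy}
For each $y\in\HH$, equation \eqref{nlw} has a unique global solution with $\xi_u(0)=y$. These solutions form a Feller Markov process, and
\begin{equation}\label{lyap}
\E\,\EE(\xi_u(t))\le e^{-\alpha t}\EE(y)+K/\alpha,\qquad t\ge0,
\end{equation}
where $K\ge\BB$ is a positive constant depending only on $D,\gamma,f,\|h\|,\BB$.
\end{theorem}

This is standard, but we also need it for a system of two equations. We therefore recall the local theory in the Appendix and prove the rest in Subsection \ref{s:single}. The transition function is denoted by $P_t(y,\cdot)$, and $\Sg_t\psi(y)=(\psi,P_t(y,\cdot))$.

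\subsection{Main result and outline of the proof}
The Main Theorem is a particular case of the next statement.

\begin{theorem}\label{thm:mixing}
There is an integer $N$, depending only on $D,\gamma,f,\|h\|,\BB$, with the following property. If $b_1,\dots,b_N$ are non-zero, then \eqref{nlw} has a unique stationary measure $\mu$, and \eqref{main} holds.
\end{theorem}

\emph{Outline of the proof.} Given $y,y'\in\HH$, consider the system
\begin{equation}\label{spring}
\begin{aligned}
\p_t^2u+\gamma\p_tu-\Delta u+f(u)&=h+\eta-\lambda_N\PN(u-v),&\xi_u(0)&=y,\\
\p_t^2v+\gamma\p_tv-\Delta v+f(v)&=h+\eta+\lambda_N\PN(u-v),&\xi_v(0)&=y',
\end{aligned}
\end{equation}
with Dirichlet conditions. We attach to it three functions on $\HH\times\HH$:
$$
S=\lambda_N\|\PN(y_1-y_1')\|^2,\qquad V=\EE(y)+\EE(y')+S,\qquad G=|y-y'|_\HH^2+2S .
$$
They are the energy of the spring, the total energy, and a modified squared distance. Their values at $(\xi_u(t),\xi_v(t))$ are written $S(t),V(t),G(t)$.

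We shall show that $\E[G(t)e^{\delta V(t)}]$ decays exponentially if $\delta$ is small and $N$ is large. This leads to the following result, in which
$$
\chi(s)=1-\exp(-s/4-s^2/32),\qquad s\ge0 .
$$

\begin{theorem}\label{thm:coupling}
Let $N$ be as in Proposition \ref{prop:decay}, and let $b_1,\dots,b_N$ be non-zero. There is a continuous function $\theta$ on $\HH\times\HH$, bounded on bounded sets and satisfying $\theta(y,y')\ge|y-y'|_\HH$, with the following property. For all $y,y'\in\HH$ and $t\ge0$, some probability measure $\Pi$ on $\HH\times\HH$ with marginals $P_t(y,\cdot)$ and $P_t(y',\cdot)$ satisfies
\begin{equation}\label{coupling}
(1\wedge\theta,\Pi)\le\chi(\theta(y,y'))+e^{-\alpha t/2}\theta(y,y').
\end{equation}
\end{theorem}

The function $\chi$ is increasing, $\chi<1$, and $\chi(s)\le s/2$ (consider $s\le8$ and $s>8$). The last bound gives contraction for close points, and the bound $\chi<1$ gives it on bounded sets. For large energies we use \eqref{lyap}. Together these yield Theorem \ref{thm:mixing}.

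\section{Large time estimates of solutions}\label{s:energy}

In this section the differential inequalities are understood to hold up to the lifetime of the solution, until that lifetime is shown to be infinite.

\subsection{Proof of inequality \eqref{lyap}}\label{s:single}

\begin{lemma}\label{lem:energy}
Let $g$ be a continuous adapted process in $L^2(D)$.

\textup{(i)} If $\p_t^2z+\gamma\p_tz-\Delta z=g+\eta$, then
\begin{equation}\label{linear}
d|\xi_z|_\HH^2\le\big(-\tfrac32\alpha|\xi_z|_\HH^2+2(g,q_z)+\BB\big)dt+2(q_z,d\zeta).
\end{equation}
If $\eta$ is absent, the same holds without the terms containing $\BB$ and $\zeta$.

\textup{(ii)} If $\p_t^2u+\gamma\p_tu-\Delta u+f(u)=h+\eta+g$, then, with $K$ as in Theorem \ref{thm:cauchy},
\begin{equation}\label{energy}
d\EE(\xi_u)\le\big(K-\alpha\EE(\xi_u)+2(g,q_u)\big)dt+2(q_u,d\zeta).
\end{equation}
\end{lemma}

\begin{proof}
(i) Write $q=q_z$. The equation reads
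$$
\dot z=q-\alpha z,\qquad dq=\big(\Delta z-(\gamma-\alpha)(q-\alpha z)+g\big)dt+d\zeta .
$$
Apply the It\^o formula to $\lambda_j(z,e_j)^2+(q,e_j)^2$ and sum over $j$. The sums converge because $\xi_z$ is continuous in $\HH$ and $\BB<\infty$. We find that $|\xi_z|_\HH^2$ has the stated martingale part and the drift
$$
-2\alpha\|\nabla z\|^2-2(\gamma-\alpha)\|q\|^2+2\alpha(\gamma-\alpha)(z,q)+2(g,q)+\BB .
$$
Now \eqref{linear} follows from $2\alpha(z,q)\le\|q\|^2+\alpha^2\lambda_1^{-1}\|\nabla z\|^2$, since $\gamma\alpha/\lambda_1\le\frac12$ and $\gamma-\alpha\ge2\alpha$.

(ii) The path $u$ is continuous in $H^1_0$ and $C^1$ in $L^2$, and $f:H_0^1\to L^2$ is continuous. Hence $\frac d{dt}\int_DF(u)\,dx=(f(u),\dot u)$. By (i), the drift of $\EE(\xi_u)$ is at most
$$
-\tfrac32\alpha|\xi_u|_\HH^2-2\alpha(f(u),u)+2(h,q_u)+2(g,q_u)+\BB .
$$
By \eqref{diss} and the Poincar\'e and Young inequalities,
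\begin{align*}
-2\alpha(f(u),u)&\le-2\alpha\int_DF(u)\,dx+\tfrac\alpha4\|\nabla u\|^2+\alpha C_0,\\
2(h,q_u)&\le\tfrac\alpha2\|q_u\|^2+\tfrac2\alpha\|h\|^2 .
\end{align*}
This gives \eqref{energy} with $K=2\alpha C_0+\frac2\alpha\|h\|^2+\BB$.
\end{proof}

Take $g=0$ in \eqref{energy}, and let $\sigma_n$ be the first time at which $\EE(\xi_u)\ge n$. Stopping at $\sigma_n$ and taking expectations, we get $n\PP\{\sigma_n\le t\}\le\EE(y)+Kt$. By \eqref{coercive}, the solution is therefore global. Applying the same localisation to $e^{\alpha t}\EE(\xi_u(t))$ and using Fatou's lemma, we obtain \eqref{lyap}.

\subsection{Energy of the coupled system}
It is essential that the constants in the next estimate do not depend on $N$.

\begin{proposition}\label{prop:pair}
For all $N\ge1$ and $y,y'\in\HH$, system \eqref{spring} has a unique global solution, and
\begin{equation}\label{pair}
dV\le(2K-\alpha V)\,dt+dM,\qquad d\langle M\rangle\le16\,\BB V\,dt .
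\end{equation}
\end{proposition}

\begin{proof}
Put $w=u-v$. Since $q_u-q_v=q_w=\dot w+\alpha w$, we have
\begin{equation}\label{work}
2\lambda_N(\PN w,q_w)=\dot S+2\alpha S .
\end{equation}
Add the inequalities \eqref{energy} for $u$ and $v$, with $g=-\lambda_N\PN w$ and $g=\lambda_N\PN w$ respectively. By \eqref{work}, the two terms containing $g$ sum to $-\dot S-2\alpha S$. This proves the first inequality in \eqref{pair}, with $dM=2(q_u+q_v,d\zeta)$. The second holds because $4\BB\|q_u+q_v\|^2\le16\BB V$ by \eqref{coercive}. Blow-up is excluded as in Subsection \ref{s:single}, with $V$ in place of $\EE$.
\end{proof}

\section{Stability of solutions}\label{s:stability}

Throughout this section $(u,v)$ solves \eqref{spring} and $w=u-v$.

\subsection{A Foia\c s--Prodi estimate}

\begin{proposition}\label{prop:fp}
There is $C_1=C_1(D,f)$ such that, almost surely,
\begin{equation}\label{fp}
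\dot G\le\big(-\tfrac32\alpha+\eps_NV\big)G,\qquad\text{where }\ \eps_N=C_1\lambda_N^{-(2-\rho)/4}.
\end{equation}
\end{proposition}

\begin{proof}
The noise cancels in the equation for $w$:
$$
\p_t^2w+\gamma\p_tw-\Delta w=-2\lambda_N\PN w-\big(f(u)-f(v)\big).
$$
As $G=|\xi_w|_\HH^2+2S$, Lemma \ref{lem:energy}(i) and \eqref{work} give
\begin{align*}
\dot G&\le-\tfrac32\alpha|\xi_w|_\HH^2-4\alpha S+2\|f(u)-f(v)\|\,\|q_w\|\\
&\le-\tfrac32\alpha G+2\|f(u)-f(v)\|\sqrt G .
\end{align*}
The spring controls the low modes of $w$ and the gradient controls the others:
$$
\lambda_N\|w\|^2\le S+\|\nabla w\|^2\le G .
$$
Inserting this in \eqref{nonlin} and using \eqref{coercive}, we get $2\|f(u)-f(v)\|\le\eps_NV\sqrt G$.
\end{proof}

\subsection{Decay in the mean}
Since $\rho<2$, we have $\eps_N\to0$ as $N\to\infty$. The bad term in \eqref{fp} can thus be absorbed by the dissipation in \eqref{pair}.

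\begin{proposition}\label{prop:decay}
Let $\delta=\alpha/(16K)$, let $N$ be the least integer with $\eps_N\le\alpha\delta/2$, and put $\Theta=Ge^{\delta V}$. Then
\begin{equation}\label{decay}
\E\,\Theta(t)\le e^{-\alpha t}\Theta(y,y'),\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
The process $G$ has finite variation. By the It\^o formula, \eqref{pair} and \eqref{fp},
$$
d\Theta\le\Big(-\tfrac32\alpha+2\delta K+\big(\eps_N+8\delta^2\BB-\alpha\delta\big)V\Big)\Theta\,dt+\delta\Theta\,dM .
$$
Here $2\delta K=\alpha/8$, and $8\delta^2\BB\le\alpha\delta/2$ because $\BB\le K$. So the drift is at most $-\alpha\Theta$. Thus $e^{\alpha t}\Theta(t)$ is a non-negative local supermartingale, and Fatou's lemma gives \eqref{decay}.
\end{proof}

From now on $N$ is this integer. It depends only on $D,\gamma,f,\|h\|,\BB$.

\section{Proof of Theorems \ref{thm:mixing} and \ref{thm:coupling}}\label{s:proof}

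\subsection{The coupling: proof of Theorem \ref{thm:coupling}}
Let $b=\min_{j\le N}|b_j|>0$ and
$$
\theta=L\sqrt\Theta,\qquad L=1+4b^{-1}\sqrt{\lambda_N/\alpha}.
$$
This function is continuous, bounded on bounded sets, and at least $|y-y'|_\HH$. Fix $y,y',t$, write $\theta_0=\theta(y,y')$, and let $(u,v)$ solve \eqref{spring}. Set
$$
a_j=\frac{\lambda_N}{b_j}(u-v,e_j)\ \text{ for }j\le N,\qquad a_j=0\ \text{ for }j>N.
$$
Then $u$ solves \eqref{nlw} with each $\beta_j$ replaced by $\beta_j-\int_0^\cdot a_j\,ds$, and $v$ solves it with each $\beta_j$ replaced by $\beta_j+\int_0^\cdot a_j\,ds$. Define
$$
I_s=\sum_{j\le N}\int_0^sa_j\,d\beta_j,\qquad Z=\exp\big(-|I_t|-\tfrac12\langle I\rangle_t\big)\le1,
$$
and let $\pi$ be the measure on $\HH\times\HH$ given by
$$
\pi(\Gamma)=\E\big[Z\,\mathbf 1_\Gamma(\xi_u(t),\xi_v(t))\big].
$$

\smallskip\noindent
\emph{Step 1. The marginals of $\pi$ are dominated by $P_t(y,\cdot)$ and $P_t(y',\cdot)$.}
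Let $\tau_n=\inf\{s:\langle I\rangle_s\ge n\}$. Since $\langle I\rangle_{t\wedge\tau_n}\le n$, the Girsanov theorem \cite[Chapter 10]{DZ} applies. It states that
$$
\PP_n=\exp\big(I_{t\wedge\tau_n}-\tfrac12\langle I\rangle_{t\wedge\tau_n}\big)\,\PP
$$
is a probability measure under which the processes $\beta_j(s)-\int_0^{s\wedge\tau_n}a_j\,dr$, $j\ge1$, are independent Brownian motions on $[0,t]$. The solution of \eqref{nlw} that starts from $y$ and is driven by these processes has law $P_t(y,\cdot)$ at time $t$ under $\PP_n$. By pathwise uniqueness it coincides with $u$ up to time $t\wedge\tau_n$. On the event $\{\tau_n\ge t\}$ the density of $\PP_n$ is at least $Z$. Hence, for every Borel set $\Gamma\subset\HH$,
$$
P_t(y,\Gamma)\ge\PP_n\{\xi_u(t)\in\Gamma,\ \tau_n\ge t\}\ge\E\big[Z\,\mathbf 1_\Gamma(\xi_u(t))\,\mathbf 1_{\{\tau_n\ge t\}}\big].
$$
As $\langle I\rangle_t<\infty$ almost surely, letting $n\to\infty$ gives $P_t(y,\Gamma)\ge\pi(\Gamma\times\HH)$. The second marginal is treated in the same way, with $-a_j$ and $-I$ in place of $a_j$ and $I$.

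\smallskip\noindent
\emph{Step 2. The mass of $\pi$.}
We have $\sum_ja_j^2\le\lambda_Nb^{-2}S\le\lambda_Nb^{-2}\Theta$. Therefore \eqref{decay} yields
$$
\E I_t^2=\E\langle I\rangle_t\le\frac{\lambda_N}{\alpha b^2}\,\Theta(y,y')\le\frac{\theta_0^2}{16}.
$$
By Jensen's inequality, the total mass $m=\E Z$ of $\pi$ satisfies
$$
m\ge\exp\big(-\E|I_t|-\tfrac12\E\langle I\rangle_t\big)\ge\exp\big(-\theta_0/4-\theta_0^2/32\big)=1-\chi(\theta_0).
$$

\smallskip\noindent
\emph{Step 3. Completion to a coupling.}
Subtract the marginals of $\pi$ from $P_t(y,\cdot)$ and $P_t(y',\cdot)$. By Step 1, the remainders $r$ and $r'$ are non-negative measures of mass $1-m$. Put
$$
\Pi=\pi+(1-m)^{-1}\,r\otimes r',
$$
omitting the last term if $m=1$. This measure has the required marginals. Using $Z\le1$, Step 2, and \eqref{decay} with the Cauchy--Schwarz inequality, we get
$$
(1\wedge\theta,\Pi)\le(1-m)+\E\,\theta(\xi_u(t),\xi_v(t))\le\chi(\theta_0)+e^{-\alpha t/2}\theta_0 .
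$$
This is \eqref{coupling}.\qed

\subsection{Contraction}\label{s:contraction}
Put $W(y,y')=\EE(y)+\EE(y')$ and $K_1=2K/\alpha$. The set $\{W\le4K_1\}$ is bounded, so $\theta\le\theta_*$ on it for some $\theta_*\ge1$. Define
$$
\eps=\min\Big\{\frac14,\frac{1-\chi(\theta_*)}2\Big\},\qquad R=\frac{K_1}\eps,\qquad\Phi=\sqrt{(1\wedge\theta)(R+W)},
$$
and choose $T>0$ such that $e^{-\alpha T/2}\theta_*\le\eps$. In particular, $e^{-\alpha T}\le e^{-\alpha T/2}\le\frac14$.

\begin{lemma}\label{lem:contraction}
For all $y,y'\in\HH$, the measure $\Pi$ given by Theorem \ref{thm:coupling} at time $T$ satisfies $(\Phi,\Pi)\le\sqrt{1-\eps^2}\;\Phi(y,y')$.
\end{lemma}

\begin{proof}
Below, $\theta$ and $W$ are evaluated at $(y,y')$ unless they are integrated. Let $A=(1\wedge\theta,\Pi)$ and $B=(R+W,\Pi)$. Since $(\Phi,\Pi)^2\le AB$, it suffices to show that $AB\le(1-\eps^2)(1\wedge\theta)(R+W)$. By \eqref{coupling} and \eqref{lyap},
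$$
A\le1\wedge\tfrac34\theta,\qquad B\le R+\tfrac14W+K_1 .
$$

If $W\le4K_1$, then \eqref{coupling} also gives $A\le\chi(\theta_*)+\eps\le1-\eps$. Hence $A\le(1-\eps)(1\wedge\theta)$, while $B\le(1+\eps)(R+W)$ because $K_1=\eps R$.

If $W>4K_1$, then $\eps(R+W)\le K_1+\frac14W\le\frac12W$. Hence $B\le R+\frac12W\le(1-\eps)(R+W)$, while $A\le1\wedge\theta$.

The required bound follows in both cases.
\end{proof}

\subsection{Convergence: proof of Theorem \ref{thm:mixing}}

\emph{Step 1. Two initial points.}
We first note that $|y-y'|_\HH\le2\Phi(y,y')$. Indeed, if $\theta<1$, then $|y-y'|_\HH^2\le\theta\le\Phi^2$. If $\theta\ge1$, then $|y-y'|_\HH^2\le4W\le4\Phi^2$ by \eqref{coercive}.

Suppose that a Borel function $\psi$ satisfies $|\psi(y)-\psi(y')|\le c\,\Phi(y,y')$ for all $y,y'$. It is integrable against each $P_t(y,\cdot)$ by \eqref{lyap}, and Lemma \ref{lem:contraction} gives
$$
|\Sg_T\psi(y)-\Sg_T\psi(y')|\le c\,(\Phi,\Pi)\le c\sqrt{1-\eps^2}\;\Phi(y,y').
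$$
Iterating this, we obtain for every $1$-Lipschitz $\psi$ and $n\ge0$
$$
|\Sg_{nT}\psi(z)-\Sg_{nT}\psi(z')|\le2(1-\eps^2)^{n/2}\sqrt{R+W(z,z')},\qquad z,z'\in\HH.
$$
Write $t=nT+s$ with $0\le s<T$, and integrate against $P_s(y,dz)P_s(y',dz')$. By \eqref{lyap} and Jensen's inequality,
\begin{equation}\label{twopoint}
|\Sg_t\psi(y)-\Sg_t\psi(y')|\le Ce^{-\kp t}\sqrt{\EE(y)+\EE(y')},
\end{equation}
where $\kp=-(2T)^{-1}\log(1-\eps^2)>0$.

\smallskip\noindent
\emph{Step 2. The limit measure.}
Let $\mu_t=P_t(0,\cdot)$. Take $y'=0$ in \eqref{twopoint}, integrate against $\mu_s(dy)$ and use \eqref{lyap}. This gives
$$
|(\psi,\mu_{t+s})-(\psi,\mu_t)|\le Ce^{-\kp t}
$$
for all $s,t\ge0$ and all $1$-Lipschitz $\psi$. The supremum of the left-hand side over such $\psi$ is the Kantorovich distance between $\mu_{t+s}$ and $\mu_t$. The probability measures with finite first moment on a separable Banach space form a complete space for this distance, and convergence in it implies weak convergence \cite[Chapter 6]{Vil}. So $\mu_t$ converges to a probability measure $\mu$, and $|(\psi,\mu)-(\psi,\mu_t)|\le Ce^{-\kp t}$. Combining this with \eqref{twopoint} for $y'=0$ and with \eqref{coercive}, we get
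$$
|\Sg_t\psi(y)-(\psi,\mu)|\le Ce^{-\kp t}\sqrt{\EE(y)}\le Ce^{-\kp t}(1+|y|_\HH^2),
$$
which is \eqref{main}.

\smallskip\noindent
\emph{Step 3. Stationarity and uniqueness.}
Let $\psi$ be bounded and Lipschitz. By the Feller property,
$$
(\Sg_s\psi,\mu)=\lim_{t\to\infty}(\Sg_s\psi,\mu_t)=\lim_{t\to\infty}(\psi,\mu_{t+s})=(\psi,\mu),
$$
so $\mu$ is stationary. If $\mu'$ is any stationary probability measure, then $(\psi,\mu')=(\Sg_t\psi,\mu')\to(\psi,\mu)$ by \eqref{main} and dominated convergence. Hence $\mu'=\mu$. This proves Theorem \ref{thm:mixing} and the Main Theorem.\qed

\section{Appendix: local solutions}

Equation \eqref{nlw} and system \eqref{spring} both have the form
$$
dY=(\mathcal AY+\mathcal B(Y))\,dt+d\hat\zeta
$$
in $X=\HH$ and $X=\HH\times\HH$, respectively. On each factor, $\mathcal A$ acts as $[y_1,y_2]\mapsto[y_2,\Delta y_1-\gamma y_2]$ and $\hat\zeta$ equals $[0,\zeta]$. The operator $\mathcal A$ generates a strongly continuous group, and $\hat\zeta$ is a Wiener process in $X$ because $\BB<\infty$. The map $\mathcal B:X\to X$ is Lipschitz on bounded sets by \eqref{nonlin}. The process
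$$
Y_0(t)=e^{t\mathcal A}\Big(Y(0)+\int_0^te^{-s\mathcal A}\,d\hat\zeta(s)\Big)
$$
is adapted and continuous in $X$. The equation is equivalent to its mild form (see \cite{DZ})
$$
Y(t)=Y_0(t)+\int_0^te^{(t-s)\mathcal A}\mathcal B(Y(s))\,ds .
$$

For each path of $Y_0$, the contraction mapping principle gives a unique maximal solution, whose norm tends to infinity if its lifetime is finite. Its restriction to $[0,t]$ is determined by that of $Y_0$. By the Gronwall lemma, it depends continuously on $Y_0$ on compact subintervals of its interval of existence. It follows that $Y$ is adapted, that its law does not depend on the probability space, and that two solutions with the same initial point agree as long as their noises agree. Once blow-up has been excluded, as in Section \ref{s:energy}, continuity in $Y(0)$ gives the Feller property. The Markov property follows from uniqueness and the independence of the increments of $\hat\zeta$.

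\end{document}
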